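\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Semistable bundles and the gonality sequence]{Sections of Semistable Bundles and the Gonality Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_n$ be the least degree of a line bundle with $n+1$ independent sections on a smooth projective curve. Lange and Newstead bounded the number of sections of a semistable bundle of rank $n$ and degree $d_n$, under numerical conditions on $d_1,\ldots,d_n$. We give a short proof of their theorem, based on an elementary transformation at a single point. It needs neither the lemma of Paranjape and Ramanan nor Eisenbud's description of the case of equality in the Hopf lemma, and it is valid in every characteristic.
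\end{abstract}
\maketitle

\section{Introduction}

The \emph{gonality sequence} of a smooth projective curve $C$ consists of the integers
$$
d_r:=\min\{\deg L \mid L\in\operatorname{Pic}(C),\ h^0(L)\ge r+1\},\qquad r\ge1.
$$
Although it is defined by line bundles, it also governs the sections of semistable bundles of higher rank. This was shown by H. Lange and P. E. Newstead in their paper \cite{ln} on Clifford indices. Our purpose is to give a simpler proof of their first main theorem \cite[Theorem 4.15]{ln}. We fix $n\ge1$ and consider the condition
\begin{equation}\label{star}
\frac{d_p}{p}\ge\frac{d_n}{n}\qquad\text{for } 1\le p\le n. \tag{$*$}
\end{equation}

\medskip
\noindent{\bf Theorem \ref{main}.}
\emph{The following hold for every semistable bundle $E$ with $\rk E=n$ and $\deg E=d_n$.}

(a) \emph{If \eqref{star} holds and $d_n\ne nd_1$, then $h^0(E)\le n+1$, with equality for some $E$.}

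(b) \emph{If $d_n=nd_1$, then $h^0(E)\le 2n$, with equality for some $E$.}

(c) \emph{If \eqref{star} holds and $E$ is stable, then $h^0(E)\le n+1$.}

\medskip
\noindent In \cite{ln}, part (a) is stated under the assumption $d_1\ge\frac{d_2}{2}\ge\cdots\ge\frac{d_n}{n}$, which implies \eqref{star}. Moreover the genus there is at least $4$ and the characteristic is $0$.

The proof in \cite{ln}, which is the only one known to us, has two substantial inputs. One is a lemma of K. Paranjape and S. Ramanan \cite[Lemma 3.9]{pr}, which bounds $h^0(\det F)$ from below in terms of $h^0(F)$ when no proper subbundle of $F$ has more sections than its rank. The other is the fact that $d_r+d_s=d_{r+s}$ forces $d_{r+s}=(r+s)d_1$ (\cite[Lemma 4.3]{ln}, see also \cite[Lemma 3.1]{lm}). This is what separates (a) from (b), and it rests on D. Eisenbud's description of the case of equality in the Hopf lemma \cite[Corollary 5.2]{e}.

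We use neither of these. Instead we impose one linear condition on the fibre of a bundle at a point. This costs at most one section. If the condition removes all stable subsheaves of slope $\ge\frac{d_n}{n}$, then the resulting bundle has no more sections than its rank. Such a condition exists for a stable bundle of slope $\frac{d_n}{n}$. It also exists for a direct sum of two of them, provided that they are not isomorphic line bundles. This exception accounts for the difference between (a) and (b).

Some of the ingredients are familiar. Lemma \ref{lem1} is essentially \cite[Proposition 4.11]{ln}. We prove it directly by choosing a minimal space of sections, rather than a minimal subbundle, and dualising its evaluation sequence as in \cite[Proposition 4.9]{ln}. Elementary transformations of direct sums are a known means of constructing stable bundles, used in Brill-Noether theory by V. Mercat \cite{m} (see \cite{cs} for related arguments); here they serve to bound $h^0$. The bundles attaining the bounds are those of \cite{ln}, the one in (a) being given by the dual span construction \cite{bu}.

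Section 2 contains the two lemmas on which the proof depends. In Section 3 we deduce the theorem, and in Section 4 we raise a question.

In what follows, $C$ is a smooth irreducible projective curve of any genus over an algebraically closed field $k$ of any characteristic. We write $\mu(F):=\deg F/\rk F$ and
$$
\nu:=\frac{d_n}{n}.
$$
Subsheaves of vector bundles are locally free, and we do not require them to be saturated. We need only the following standard facts about stability (see \cite[Sections 1.2, 1.3 and 1.5]{hl}).

\begin{itemize}
\item[(S1)] A non-zero bundle $F$ has a stable subsheaf of slope $\ge\mu(F)$. If $F$ is not semistable, it has a semistable quotient bundle of slope $<\mu(F)$.
\item[(S2)] If $S$ and $F$ are stable and $\mu(S)\ge\mu(F)$, then a homomorphism $S\ra F$ is zero or an isomorphism. The endomorphisms of a stable bundle are scalars.
\item[(S3)] A semistable bundle $E$ has a filtration by subbundles whose successive quotients are stable of slope $\mu(E)$.
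\end{itemize}

\section{Bundles with more sections than their rank}

\begin{lem}\label{lem1}
Assume \eqref{star}. If $F$ is a vector bundle with $\rk F\le n$ and $h^0(F)>\rk F$, then $F$ has a stable subsheaf of slope $\ge\nu$.
\end{lem}

\begin{proof}
Since $h^0(F)>\rk F$, there are subspaces $V\subset H^0(F)$ for which the map of sheaves $V\otimes\cO_C\ra F$ is not injective. Choose a minimal one and write $\dim V=p+1$. We have $p\ge1$, since $F$ is torsion-free. By minimality, the image $N\subset F$ has rank exactly $p$. So there is an exact sequence
$$
0\ra M^*\ra V\otimes\cO_C\ra N\ra0
$$
with $M$ a line bundle. The induced map $V^*\ra H^0(M)$ is injective, because a non-zero $\ell$ in its kernel would give $M^*\subset(\ker\ell)\otimes\cO_C$, contrary to the minimality of $V$. Thus $h^0(M)\ge p+1$ and
$$
\deg N=\deg M\ge d_p\ge p\nu.
$$
Now apply (S1) to $N$.
\end{proof}

\begin{lem}\label{lem2}
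Assume \eqref{star}. Let $B$ be a vector bundle with $\rk B\le n$ such that either

\emph{(a)} $B$ is stable of slope $\nu$, or

\emph{(b)} $B=F\oplus G$, where $F$ and $G$ are stable of slope $\nu$ and $\rk F\ge2$.

\noindent Then $h^0(B)\le\rk B+1$.
\end{lem}

\begin{proof}
Fix a point $x\in C$. A non-zero linear form $\lambda$ on the fibre of $B$ at $x$ defines an elementary transformation
$$
0\ra B'\ra B\stackrel{\lambda}{\longrightarrow}k(x)\ra0,
$$
with $\rk B'=\rk B$ and $h^0(B)\le h^0(B')+1$. By Lemma \ref{lem1} applied to $B'$, it is enough to choose $\lambda$ so that it is non-zero on every stable subsheaf $S\subset B$ of slope $\ge\nu$.

(a): The only such subsheaf is $B$ itself, so any $\lambda\neq0$ will do.

(b): Write $\lambda=(\lambda_1,\lambda_2)$. By (S2), each of the projections $S\ra F$ and $S\ra G$ is zero or an isomorphism. If $F\not\simeq G$, then $S$ is one of the two summands, and we take $\lambda_1$ and $\lambda_2$ both non-zero. Otherwise we may assume that $G=F$. Then, by (S2), $S$ is the image of the map $(a,b):F\ra F\oplus F$ for some scalars $a,b$, not both zero. Since $\rk F\ge2$, we can take $\lambda_1$ and $\lambda_2$ linearly independent. The restriction $a\lambda_1+b\lambda_2$ of $\lambda$ to $S$ is then non-zero for every $S$.
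\end{proof}

\section{Bundles of degree $d_n$}

\begin{theorem}\label{main}
The following hold for every semistable bundle $E$ with $\rk E=n$ and $\deg E=d_n$.

\emph{(a)} If \eqref{star} holds and $d_n\ne nd_1$, then $h^0(E)\le n+1$, with equality for some $E$.

\emph{(b)} If $d_n=nd_1$, then $h^0(E)\le 2n$, with equality for some $E$.

\emph{(c)} If \eqref{star} holds and $E$ is stable, then $h^0(E)\le n+1$.
\end{theorem}

\begin{proof}
Let $F_1,\ldots,F_m$ be the stable quotients of a filtration of $E$ as in (S3). They have slope $\nu$, and
\begin{equation}\label{eq1}
h^0(E)-n\le\sum_{i=1}^m\big(h^0(F_i)-\rk F_i\big).
\end{equation}
When \eqref{star} holds, each term of the sum is at most $1$ by Lemma \ref{lem2} (a).

(a): Here $\nu<d_1$, so a line bundle of degree $\nu$ has $h^0\le1$. Hence any $F_i$ giving a positive term in \eqref{eq1} has rank $\ge2$. If two indices $i\ne j$ gave positive terms, then $F_i\oplus F_j$ would contradict Lemma \ref{lem2} (b). So $h^0(E)\le n+1$.

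For equality, take a line bundle $L$ of degree $d_n$ with $h^0(L)\ge n+1$. By the definition of $d_n$, we have $h^0(L(-x))\le n$ for all $x\in C$. So $h^0(L)=n+1$ and $L$ is generated by its sections. The exact sequence
$$
0\ra E_L^*\ra H^0(L)\otimes\cO_C\ra L\ra0
$$
defines a generated bundle $E_L$ of rank $n$ and degree $d_n$ with $h^0(E_L^*)=0$. Every non-zero quotient bundle $F$ of $E_L$ is therefore generated and non-trivial, whence $h^0(F)>\rk F$. If $F$ is semistable, Lemma \ref{lem1} gives $\mu(F)\ge\nu$. So $E_L$ is semistable by (S1). Taking $F=E_L$, we get $h^0(E_L)\ge n+1$.

(b): We first check \eqref{star}. Let $Q$ be a line bundle of degree $d_1$ with independent sections $s,t$, and let $L$ be a line bundle of degree $d_r$ with $h^0(L)\ge r+1$. The subspaces $sH^0(L)$ and $tH^0(L)$ of $H^0(Q\otimes L)$ are distinct, for otherwise multiplication by the non-constant function $t/s$ would preserve $H^0(L)$ and so have an eigenvector. Hence $h^0(Q\otimes L)\ge r+2$, and $d_{r+1}\le d_r+d_1$ for all $r$. For $p\le n$ this gives
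$$
d_p\ge d_n-(n-p)d_1=pd_1=p\nu,
$$
as required. Now \eqref{eq1} shows that $h^0(E)\le n+m\le2n$. The bound is attained by the semistable bundle $Q^{\oplus n}$.

(c): This is Lemma \ref{lem2} (a).
\end{proof}

\begin{rem}
The assumption $\rk F\ge2$ in Lemma \ref{lem2} (b) cannot be dropped. For a line bundle $Q$, every linear form on a fibre of $Q\oplus Q$ vanishes on some copy of $Q$, and in the situation of Theorem \ref{main} (b) with $n\ge 2$ we have $h^0(Q\oplus Q)=4$.
\end{rem}

\begin{rem}\label{rem2}
Condition \eqref{star} is strictly weaker than the assumption of \cite[Theorem 4.15 (a)]{ln}. For a smooth complex plane curve of degree $\delta\ge5$, Noether's theorem (see \cite[Section 8]{ln}) gives
$$
(d_1,\ldots,d_5)=(\delta-1,\ \delta,\ 2\delta-2,\ 2\delta-1,\ 2\delta).
$$
So \eqref{star} holds for $n=5$, although $\frac{d_2}{2}<\frac{d_3}{3}$.
\end{rem}

\section{A problem}

For the curves of Remark \ref{rem2}, condition \eqref{star} fails when $n=3$. Many other curves on which it fails for some $n$ are given in \cite{lm}.

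\begin{pr}
When \eqref{star} fails, what is the largest value of $h^0(E)$ for $E$ semistable of rank $n$ and degree $d_n$?
\end{pr}

The proofs of Section 2 remain valid without \eqref{star} if $\nu$ is replaced by $\min_{1\le p\le n}\frac{d_p}{p}$, but they do not apply to bundles of larger slope.

\end{document}
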